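\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\strata}{\mathcal H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\DA}{DA}

\title[A short proof of divergence on average]{A short proof of the Apisa--Masur theorem on divergence on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa and Masur proved that on every flat surface the directions whose Teichm\"uller geodesics diverge on average have Hausdorff dimension one-half. We replace their proof of the lower bound by an elementary argument about vectors in the plane.
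\end{abstract}

\maketitle

\section{Introduction}

Say that a measurable set $B\subseteq[0,\infty)$ has \emph{density zero} if $|B\cap[0,T]|=o(T)$. A path $(x_t)_{t\ge0}$ in a topological space \emph{diverges on average} if $\{t: x_t\in K\}$ has density zero for each compact set $K$.

Let $q$ be a nonzero holomorphic quadratic differential of finite area on a Riemann surface of genus $g$ with $n$ punctures, or let $q$ be a nonzero Abelian differential. Write $\strata$ for its stratum, $Q_{g,n}$ for the moduli space of quadratic differentials, and $\M_{g,n}$ for the moduli space of Riemann surfaces. The group $\SL(2,\R)$ acts on differentials through their flat charts. The matrices
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
\]
give the Teichm\"uller geodesic $(g_tr_\theta q)_{t\geq 0}$ in direction $\theta$. (Parametrizing directions by $e^{i\theta}q$ instead changes $\theta$ by at most a constant factor.) We give a new proof of the following result.

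\begin{theorem}[Apisa--Masur \cite{AM}]\label{T1}
For every $q$, and for each of the spaces $\strata$, $Q_{g,n}$ and $\M_{g,n}$, the set of $\theta$ such that $(g_tr_\theta q)_{t\ge0}$ diverges on average in that space has Hausdorff dimension $\frac12$.
\end{theorem}

As in \cite{AM}, this has an immediate consequence for ergodic averages.

\begin{coro}
There is a set of directions $\theta$ of Hausdorff dimension $\frac12$ along which $\frac1T\int_0^Tf(g_tr_\theta q)\,dt\to0$ for every $f\in C_c(\strata)$.
\end{coro}

The upper bound in Theorem~\ref{T1} is an earlier theorem of Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik \cite{AAEKMU}. Apisa and Masur quote it, and so do we. Their contribution is the lower bound, which we deduce from a statement that involves no surfaces.

\begin{theorem}\label{T2}
Let $V\subseteq\R^2\setminus\{0\}$ and $L>0$. Suppose that for every $A\in\SL(2,\R)$ there is a $v\in V$ with $|Av|\le L$. Then the set of $\theta$ such that
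\[
\Big\{t\ge0:\ \inf_{v\in V}|g_tr_\theta v|\ge\epsilon\Big\}\quad\text{has density zero for every }\epsilon>0
\]
meets each nonempty open interval in a set of Hausdorff dimension at least $\frac12$.
\end{theorem}

\begin{rem}
We will take $V$ to be the set of holonomy vectors of cylinders of definite area. The hypothesis then says that every surface in the orbit of $q$ has one such cylinder of bounded circumference, which is a theorem of Vorobets \cite{Vo}. No assumption is made on the number or the spacing of the vectors in $V$.
\end{rem}

\begin{rem}
Here is the idea. Given an interval $I$ of directions, flow from its midpoint until somewhat after the geodesics from $I$ have begun to separate, and pick a vector of $V$ that has bounded length there. If its direction lies in $I$, we aim at it and make it very short. If not, then it was already very short, for all directions in $I$, when they began to separate. In both cases we may then move freely while the vector grows back. Aiming takes about as long as growing back, so about half of the digits of $\theta$ are free.
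\end{rem}

\subsection*{Connection with Previous Results}

Masur \cite{Ma92} showed that divergent directions have dimension at most $\frac12$. The extension to divergence on average in \cite{AAEKMU} adapts a method of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}. The model for the lower bound is Good's theorem \cite{Good} on continued fractions whose partial quotients tend to infinity, in the form given by Cheung \cite{Ch}. For an analogue on negatively curved manifolds see Riquelme--Velozo \cite{RV}.

From \cite{AM} we take the plan of passing from one short cylinder of definite area to the next, and the language of children. In that paper (we describe its first arXiv version) each child is a new cylinder in a controlled direction, found on a surface with no thin cylinder of large area. Showing that enough children exist uses the geometric compactification of \cite{EKZ}, the quadratic upper bound for the number of cylinders, the ubiquity theorem of Marchese--Trevi\~no--Weil \cite{MTW}, and an analysis of the cylinders that cause thinness. We need none of this, because a cylinder in the wrong direction is as useful to us as one in the right direction (Lemma~\ref{L:dichotomy}). Also, our children are intervals of a fixed grid, so there is no spacing to estimate.

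Vorobets's theorem refines results of Masur \cite{Ma86} and Smillie \cite{Sm}. Its use along an $\SL(2,\R)$-orbit as a substitute for Dirichlet's theorem goes back to \cite{Vo}, Chaika \cite{Cha} and \cite{MTW}. Computing a dimension by counting free digits is classical. The principle that a shrinking vector costs dimension while a growing one does not is familiar from the work of Das, Fishman, Simmons and Urba\'nski \cite{DFSU} on lattices. To our knowledge, Theorem~\ref{T2} and its proof through Lemma~\ref{L:dichotomy} are new.

\section{Cylinders and Compact Sets}\label{S:flat}

This section states the results we quote and transfers them to quadratic differentials. It is not used in the proof of Theorem~\ref{T2}.

Normalize $q$ to have unit area, and regard an Abelian differential as a quadratic differential by squaring it. Let $X$ be the underlying closed surface, and let $\Sigma\subset X$ consist of the punctures and the zeros of $q$. Since the area is finite, poles of $q$ are simple and lie at punctures. If $\Sigma$ is empty, then $X$ is a torus and we puncture it once, which does not affect divergence. Saddle connections and maximal flat cylinders are taken relative to $\Sigma$. We use two standard facts.

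\begin{enumerate}
\item[(C1)] A set of unit-area surfaces in a stratum of Abelian or quadratic differentials has compact closure if and only if the lengths of their saddle connections are bounded away from zero (Masur's criterion; cf.\ \cite{KMS}).
\item[(C2)] On a compact subset of $\M_{g,n}$, the moduli of embedded annuli with essential, nonperipheral core curve are bounded above. Indeed, such an annulus of modulus $M$ gives a closed hyperbolic geodesic of length at most $\pi/M$.
\end{enumerate}

\begin{thm}[Vorobets {\cite[Theorem 1.3]{Vo}}]\label{T:Vo}
A translation surface of area $S$, whose cone angles add up to $2\pi m>0$, contains a cylinder of circumference at most $2^{2^{4m}}\sqrt S$ and area at least $S/m$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7 of the arXiv version]{AAEKMU}}]\label{T:upper}
For an Abelian differential $\omega$, the set of $\theta$ such that $(g_tr_\theta\omega)_{t\geq0}$ diverges on average in the stratum of $\omega$ has Hausdorff dimension at most $\frac12$.
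\end{thm}

\begin{lemma}\label{L:cover}
The following hold for every $q$.
\begin{enumerate}
\item There are $c,L>0$ such that, for every $A\in\SL(2,\R)$, the surface $Aq$ has a cylinder of area at least $c$ and circumference at most $L$.
\item The directions that diverge on average in $\strata$ have Hausdorff dimension at most $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\Sigma|\geq1$, and $|\Sigma|\ge4$ in genus zero, the group $\pi_1(X\setminus\Sigma)$ is free and a small loop $\gamma_x$ around each $x\in\Sigma$ has infinite order. Free groups are residually finite, so some normal subgroup of finite index contains no $\gamma_x^2$. Intersect it with the kernel of the linear holonomy $\pi_1(X\setminus\Sigma)\to\{\pm1\}$. The result defines a branched cover $p:Y\to X$ of finite degree $D$, with local degree at least $3$ at each point of $p^{-1}(\Sigma)$, such that $p^*q=\omega^2$. The cone angles at these points are at least $3\pi$. Hence $\omega$ is an Abelian differential whose set of zeros is exactly $p^{-1}(\Sigma)$.

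For each $A$, the map $p$ is a locally isometric covering from $A\omega$ to $Aq$ away from $\Sigma$. So each cylinder of $A\omega$ covers a cylinder of $Aq$ with degree at most $D$. Applying Theorem~\ref{T:Vo} to $A\omega$, for which $S=D$ and $m$ do not depend on $A$, gives (1) with $c=1/m$ and $L=2^{2^{4m}}\sqrt D$.

The saddle connections of $A\omega$ are the lifts of those of $Aq$, and have the same lengths. By (C1), the same directions diverge on average for $q$ and for $\omega$ in their respective strata. Now (2) follows from Theorem~\ref{T:upper}.
\end{proof}

\section{Deep Intervals and Their Children}\label{S:children}

In this section and the next, $V$ is as in Theorem~\ref{T2}. Rescale it so that $L=1$. A linear change of time preserves sets of density zero, so we may replace $g_t$ by $a_t:=g_{t\log2}$, which has diagonal entries $2^t$ and $2^{-t}$. Set
\[
\lambda(\theta,t):=\inf_{v\in V}|a_tr_\theta v|.
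\]
Since $a_t$ has norm $2^{|t|}$,
\begin{equation}\label{E:lip}
\lambda(\theta,t)\le 2^{|t-s|}\lambda(\theta,s).
\end{equation}
If $r_\phi v$ is vertical, then $a_tr_\theta v=\pm|v|\big({-2^t}\sin(\theta-\phi),\,2^{-t}\cos(\theta-\phi)\big)$. For $t\ge0$ it follows that
\begin{align}
|a_tr_\theta v|&\le 2^t|v|\,\big(|\theta-\phi|+4^{-t}\big), \label{E:up}\\
|a_tr_\theta v|&\ge |v|\max\big(2^{-t},\,2^{t-1}|\theta-\phi|\big)\quad\text{if }|\theta-\phi|\le\tfrac\pi2. \label{E:low}
\end{align}

\begin{defn}
An \emph{interval of level $\ell$} is an interval $[i4^{-\ell},(i+1)4^{-\ell}]$, where $i$ and $\ell\ge1$ are integers. It is \emph{$d$-deep} if $\lambda(\theta,\ell)\le8\cdot2^{-d}$ for all of its points $\theta$.
\end{defn}

\begin{lemma}\label{L:dichotomy}
Let $I$ be an interval of level $\ell$, and let $k,d\ge0$ be integers. Either $I$ is $k$-deep, or $I$ contains a $d$-deep interval of level $\ell+k+d$.
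\end{lemma}

\begin{proof}
Let $\theta_0$ be the midpoint of $I$. By hypothesis there is a $v\in V$ with $|a_{\ell+k}r_{\theta_0}v|\le1$. Choose $\phi$ so that $r_\phi v$ is vertical and $\delta:=|\theta_0-\phi|\le\frac\pi2$. By \eqref{E:low},
\[
|v|\le2^{\ell+k}\qquad\text{and}\qquad |v|\,\delta\le2\cdot2^{-\ell-k}.
\]

\noindent\textbf{Case 1: $\phi\notin I$.} Then $4^{-\ell}\le2\delta$, and $|\theta-\phi|\le2\delta$ for all $\theta\in I$. For these $\theta$, \eqref{E:up} gives
\[
|a_\ell r_\theta v|\le2^\ell|v|\cdot4\delta\le8\cdot2^{-k}.
\]
So $I$ is $k$-deep.

\smallskip
\noindent\textbf{Case 2: $\phi\in I$.} Put $s=\ell+k+d$, and let $J\subseteq I$ be an interval of level $s$ containing $\phi$. For $\theta\in J$, \eqref{E:up} gives
\[
|a_sr_\theta v|\le2^s|v|\cdot2\cdot4^{-s}\le2\cdot2^{-d}.
\]
So $J$ is $d$-deep.
\end{proof}

\begin{defn}[Children]\label{D:children}
Let $I$ have level $\ell$, and put $k=\lceil\ell^{1/3}\rceil$. By Lemma~\ref{L:dichotomy} we can fix a $d$-deep interval $J\subseteq I$ of level $\ell+b$, where
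\[
(b,d)=(0,k)\qquad\text{or}\qquad(b,d)=(k+k^2,\,k^2).
\]
The \emph{children} of $I$ are the $4^d$ intervals of level $\ell':=\ell+b+d$ contained in $J$.
\end{defn}

In both cases,
\begin{equation}\label{E:step}
k\le\ell'-\ell\le3k^2=o(\ell)\qquad\text{and}\qquad \frac{d}{\ell'-\ell}\ge\frac{k}{2k+1}.
\end{equation}

\section{The Limit Set}\label{S:limit}

Fix an interval $I_0$ of level $\ell_0$. A \emph{branch} is a sequence $I_0\supset I_1\supset\cdots$ in which each term is a child of the previous one. Each branch shrinks to a point. These points form a compact set $E(I_0)\subseteq I_0$.

\begin{prop}\label{P:thin}
If $\theta\in E(I_0)$ and $\epsilon>0$, then $B=\{t\ge0:\lambda(\theta,t)\ge\epsilon\}$ has density zero.
\end{prop}

\begin{proof}
Choose $h>0$ with $8\cdot2^{-h}<\epsilon$, and let $\ell_0<\ell_1<\cdots$ be the levels of a branch that shrinks to $\theta$. Consider one step $[\ell,\ell']=[\ell_j,\ell_{j+1}]$, with $k,b,d,J$ as in Definition~\ref{D:children} and with $j$ so large that $k\ge h$. Since $\theta\in J$, we have $\lambda(\theta,\ell+b)\le8\cdot2^{-d}$. By \eqref{E:lip}, $B$ contains no time within $d-h$ of $\ell+b$.

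The proportion of $[\ell,\ell']$ that lies in $B$ is therefore at most
\[
\frac hk\quad\text{if }(b,d)=(0,k),\qquad\qquad\frac{k+2h}{2k^2+k}\quad\text{if }(b,d)=(k+k^2,k^2).
\]
Both bounds tend to zero as $j\to\infty$, so $|B\cap[0,\ell_j]|=o(\ell_j)$. Since $\ell_{j+1}/\ell_j\to1$ by \eqref{E:step}, the set $B$ has density zero.
\end{proof}

\begin{prop}\label{P:dim}
Let $0<\alpha<\frac12$ and $\eta>0$. If $\ell_0$ is large enough, then $E(I_0)$ has Hausdorff dimension at least $\alpha/(1+\eta)$.
\end{prop}

\begin{proof}
By \eqref{E:step}, we can take $\ell_0$ so large that $d\ge\alpha(\ell'-\ell)$ and $\ell'\le(1+\eta)\ell$ at every step. Choose a random branch by picking a child uniformly at each step, and let $\mu$ be the law of its limit point. A step from level $\ell$ to level $\ell'$ offers $4^d\ge4^{\alpha(\ell'-\ell)}$ choices. So the branch passes through a given interval of level $\ell$ with probability at most $4^{-\alpha(\ell-\ell_0)}$.

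Let $U$ be an interval with $4^{-N-1}<|U|\le4^{-N}$, where $N\ge\ell_0$ is an integer. Stop each branch at its last term of level at most $N$. The intervals obtained in this way have disjoint interiors and length at least $4^{-N}$, so at most three of them meet $U$. Each has level greater than $N/(1+\eta)$, because its children have level greater than $N$. Hence
\[
\mu(U)\le3\cdot4^{\alpha\ell_0}\cdot4^{-\alpha N/(1+\eta)}\le C\,|U|^{\alpha/(1+\eta)},
\]
with $C$ independent of $U$. Since $\mu$ is a probability measure on $E(I_0)$, the mass distribution principle \cite[Chapter 4]{Fa} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
A nonempty open interval contains intervals $I_0$ of arbitrarily large level. Apply Propositions~\ref{P:thin} and~\ref{P:dim} to them, and let $\alpha\to\frac12$ and $\eta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

For a space $Z$, let $\DA(Z)$ be the set of $\theta$ such that $(g_tr_\theta q)_{t\ge0}$ diverges on average in $Z$. The natural maps $\strata\to Q_{g,n}\to\M_{g,n}$ are continuous, so they carry compact sets to compact sets. Thus
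\[
\DA(\M_{g,n})\subseteq\DA(Q_{g,n})\subseteq\DA(\strata).
\]
The last set has dimension at most $\frac12$ by Lemma~\ref{L:cover}(2). It remains to show that the first has dimension at least $\frac12$.

Take $c$ and $L$ from Lemma~\ref{L:cover}(1), and let $V$ be the set of holonomy vectors, with both signs, of the core curves of cylinders on $q$ of area at least $c$. The action of $\SL(2,\R)$ preserves cylinders and their areas, so the corresponding set for $Aq$ is $AV$. Hence $V$ satisfies the hypothesis of Theorem~\ref{T2}. Let $\theta$ be any direction in the set provided by that theorem.

Whenever $\inf_{v\in V}|g_tr_\theta v|<\epsilon$, the surface $g_tr_\theta q$ contains a cylinder of modulus at least $c/\epsilon^2$. Its core curve is essential and nonperipheral. Indeed, by the Gauss--Bonnet formula a disc in $X$ bounded by this curve has total curvature $2\pi$. Only poles have positive curvature, and each has curvature $\pi$, so the disc contains at least two punctures.

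Now let $K\subseteq\M_{g,n}$ be compact. By (C2), there is an $\epsilon>0$ such that no surface in $K$ contains such a cylinder. The times at which $g_tr_\theta q$ lies over $K$ therefore satisfy $\inf_{v\in V}|g_tr_\theta v|\ge\epsilon$, and so have density zero. Thus $\theta\in\DA(\M_{g,n})$, and this set has dimension at least $\frac12$. \qed

\begin{rem}
For the lower bound in $\strata$ alone, even Theorem~\ref{T:Vo} is unnecessary. Every unit-area surface has a saddle connection of length less than $2$, since otherwise a point of $\Sigma$ would be the center of an embedded cone of radius $1$ and area at least $\pi/2$. So Theorem~\ref{T2} applies to the holonomy vectors of saddle connections, and (C1) finishes the proof.
\end{rem}

\end{document}
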